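\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\AT}{\mathcal{A}_{tail}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\Bi}{B_{\mathrm{i}}}

\begin{document}
\title[Local and finite boolean de Finetti theorems]
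{Local and finite de Finetti theorems for boolean independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu characterized infinite conditionally boolean independent, identically
distributed sequences by invariance under all the quantum semigroups
$\B_s(n)$. We show that invariance of triples under the single semigroup
$\B_s(3)$ is enough, that a spreadability condition on triples is also
enough, and that no condition on pairs gives such a characterization. We then
describe all $\B_s(n)$-invariant sequences of finite length $n$. Such a
sequence of contractions is within $1/(n-1)$ of an infinite one on all mixed
moments simultaneously, whatever their degree, and within $1/\sqrt n$ of an
infinite one in operator norm. Both constants are optimal for every $n$. In
contrast with classical probability, no approximation holds in total
variation, even for two of the variables.
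\end{abstract}

\maketitle

\section{Introduction}

De Finetti's theorem identifies infinite exchangeable sequences with
conditionally independent, identically distributed ones. It has two classical
refinements. Ryll-Nardzewski weakened the symmetry to spreadability, see
\cite{Ka}. Diaconis and Freedman \cite{DF} treated sequences of finite length
$n$, and showed that the law of $k$ of the variables is within $k(k-1)/n$ of
a mixture of product laws in total variation.

In noncommutative probability, exchangeability yields only a weak form of
conditional independence, as shown by K\"ostler \cite{Ko} and, without
faithfulness of the state, by Del Vecchio and Rossi \cite{DR}. To single out
a particular independence one needs more symmetry. K\"ostler and Speicher
\cite{KS} obtained freeness with amalgamation from quantum permutations.
Curran \cite{Cu} proved a finite version for faithful states, with an error
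$D_m/n$ on words of length $m$, where $D_m$ depends on $m$. Easy quantum
groups are treated in \cite{BCS}, and Wang \cite{Wa} described by cumulants
the finite sequences invariant under free easy quantum groups.

The theorem for boolean independence \cite{SW} is due to Liu \cite{Liu1}. He
constructed quantum semigroups $\B_s(n)$ and proved that an infinite sequence
is invariant under all of them exactly when it is boolean independent and
identically distributed over its tail algebra. Hayase \cite{Hay} and Liu
\cite{Liu3} studied stronger symmetries, which also constrain the common
distribution. In the other direction, Liu \cite{Liu2} reached the same
conclusion for bilateral sequences from boolean spreadability, which is
invariance under all of his spaces $\Bi(n,k)$ of increasing sequences. These
boolean theorems all concern infinite sequences, and their hypotheses
involve arbitrarily many variables at a time.

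The purpose of this paper is to remove both restrictions. Our first result
says that three variables at a time suffice. Definitions are in Sections 2
and 3.

\begin{theorem}\label{main1}
Let $(\A,\phi)$ be a $W^*$-probability space with a non-degenerate state,
generated by selfadjoint random variables $(x_i)_{i\in\N}$. The following
conditions are equivalent:
\begin{itemize}
\item[a)] The triple $(x_1,x_j,x_l)$ is $\B_s(3)$-invariant whenever $1<j<l$.
\item[b)] The triples $(x_i,x_j,x_l)$ with $i<j<l$ have a common
distribution, and it is $\Bi(3,2)$-invariant.
\item[c)] $(x_1,\dots,x_n)$ is $\B_s(n)$-invariant for every $n$.
\item[d)] The sequence is boolean independent and identically distributed
for a normal $\phi$-preserving conditional expectation onto its tail algebra.
\end{itemize}
\end{theorem}

The equivalence of c) and d) is the main theorem of \cite{Liu1}; conditions
a) and b) are the new ones. Neither assumes that the whole sequence is
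exchangeable, spreadable or stationary. Condition b) is a part of boolean
spreadability, so it also weakens the hypothesis of \cite{Liu2}. The number
three is optimal: in Example \ref{pairs}, two sequences have the same pair
distributions and only one of them satisfies c).

For finite sequences there is an exact representation. We regard
$f\in\ell^2$ as an operator $\C\to\ell^2$.

\begin{theorem}\label{main2}
Let $3\le n<\infty$, and let $x_1,\dots,x_n$ be selfadjoint random variables,
acting on their GNS space $(\HH,\xi)$. Let $f_1,\dots,f_n\in\ell^2$ be unit
vectors with $\langle f_i,f_j\rangle=-1/(n-1)$ for $i\ne j$. The following
conditions are equivalent:
\begin{itemize}
\item[a)] The triple $(x_1,x_j,x_l)$ is $\B_s(3)$-invariant whenever
$1<j<l\le n$.
\item[b)] $(x_1,\dots,x_n)$ is $\B_s(n)$-invariant.
\item[c)] There are Hilbert spaces $\K_0,\K_1$, bounded operators $a=a^*$,
$b$, $d=d^*$, and an isometry $U:\HH\to\K_0\oplus(\K_1\otimes\ell^2)$ with
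$U\xi\in\K_0$, such that
$$Ux_iU^*=\begin{pmatrix}a&b^*\otimes f_i^*\\
b\otimes f_i&d\otimes f_if_i^*\end{pmatrix},\qquad 1\le i\le n.$$
\end{itemize}
\end{theorem}

Infinite sequences have the same form with orthonormal $f_i$. The failure of
de Finetti's theorem at length $n$ therefore comes entirely from the
difference between a regular simplex and an orthonormal system. This lets us
compute the error exactly. For $2\le k\le n$ put
$$\varepsilon(n,k)=\sqrt{\frac{k-1}{n-1}}\cdot\frac1{\sqrt n+\sqrt{n-k}}.$$
Thus $\varepsilon(n,n)=1/\sqrt n$, and $\varepsilon(n,k)\sim\sqrt{k-1}/(2n)$
when $k/n\to0$.

\begin{theorem}\label{main3}
Let $2\le n<\infty$, and let $(x_1,\dots,x_n)$ be a $\B_s(n)$-invariant
sequence of selfadjoint random variables, acting on its GNS space
$(\HH,\xi)$.
\begin{itemize}
\item[1)] In some $W^*$-probability space $(\A',\psi)$ there is a
conditionally boolean i.i.d.\ sequence $(y_i)_{i\in\N}$ such that
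$$\big|\phi\big(g_1(x_{i_1})\cdots g_m(x_{i_m})\big)
-\psi\big(g_1(y_{i_1})\cdots g_m(y_{i_m})\big)\big|\le\frac1{n-1}$$
for all $m$, all $i_1,\dots,i_m\le n$, and all Borel functions $g_l$ with
$|g_l|\le1$ and $g_l(0)=0$.
\item[2)] For each $2\le k\le n$ there are an isometry $U$ of $\HH$ into a
Hilbert space $\M$ and a sequence $(y_i)_{i\in\N}$ in $B(\M)$, conditionally
boolean i.i.d.\ for the vector state of $U\xi$, such that
$$\|Ux_iU^*-y_i\|\le\varepsilon(n,k)\,\|x_1\|,\qquad 1\le i\le k.$$
\item[3)] There is a $\B_s(n)$-invariant sequence $(s_1,\dots,s_n)$ for which
none of these constants can be lowered. Moreover, there is a selfadjoint
polynomial $h$ such that the laws of $h(s_1,s_2)$ and $h(y_1,y_2)$ are
mutually singular for every conditionally boolean i.i.d.\ sequence
$(y_i)_{i\in\N}$.
\end{itemize}
\end{theorem}

Unlike the bounds of \cite{DF} and \cite{Cu}, the bound in 1) depends neither
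on the number of variables involved nor on the length of the word. We also
determine when a finite invariant sequence extends to a given greater length
(Corollary \ref{extend}).

Here is the plan. Section 2 fixes notation. In Section 3 we translate the
invariance conditions into identities between moments. In Section 4 we pass
from triples to the whole sequence, using positivity of the state. Section 5
constructs the operator model, and Section 6 reads the tail algebra off it.
Section 7 contains the proofs of Theorems \ref{main1} and \ref{main2}, two
examples, and the case of faithful states. Theorem \ref{main3} is proved in
Section 8.

\section{Preliminaries and Notation}

\subsection{Probability spaces and words}
A $W^*$-probability space $(\A,\phi)$ is a von Neumann algebra with a normal
state. The state is \emph{non-degenerate} if its GNS representation is
faithful. All our sequences consist of selfadjoint elements. Inner products
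are linear in the first variable, and $(e_i)_{i\in\N}$ is the standard basis
of $\ell^2$. We write
$$[n]=\{1,\dots,n\},\qquad[\infty]=\N,\qquad t_n=-\frac1{n-1},\qquad
t_\infty=0.$$

The \emph{GNS space} $(\HH,\xi)$ of $(x_i)_{i\in[n]}$ is that of the von
Neumann algebra generated by the sequence. We keep the name $x_i$ for the
operator on $\HH$. Passing to $\HH$ does not change the joint distribution.
Under the hypotheses of Theorem \ref{main1} it identifies $\A$ with a von
Neumann algebra on $\HH$.

\begin{definition}
A tuple $\ii=(i_1,\dots,i_m)$ is \emph{alternating} if $i_l\ne i_{l+1}$ for
all $l<m$. A \emph{pattern} of length $m$ is a tuple $w=(k_1,\dots,k_m)$ of
positive integers. For alternating $\ii$ we call
$$x_\ii^w=x_{i_1}^{k_1}\cdots x_{i_m}^{k_m}$$
a word with pattern $w$, and its factors $x_{i_l}^{k_l}$ the \emph{runs} of
the word. The empty pattern gives the word $1$.
\end{definition}

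\subsection{Boolean independence and tail algebras}
Let $\B\subset\A$ be a weakly closed $*$-subalgebra, possibly without the
unit of $\A$. A conditional expectation $E:\A\to\B$ is a positive
$\B$-bimodule map which fixes $\B$ pointwise. Let $\B\langle X\rangle_0$ be
the span of the monomials $b_0Xb_1\cdots Xb_k$ with $k\ge1$ and
$b_l\in\B\cup\{1\}$.

\begin{definition}
A sequence $(x_i)$ is \emph{boolean independent and identically distributed}
(boolean i.i.d.) for $E$ if
$$E[p_1(x_{i_1})\cdots p_m(x_{i_m})]=E[p_1(x_1)]\cdots E[p_m(x_1)]$$
for all $m\ge1$, alternating $\ii$ and $p_l\in\B\langle X\rangle_0$. It is
\emph{conditionally boolean i.i.d.} if this holds for some $E$ with
$\phi\circ E=\phi$.
\end{definition}

For an infinite sequence generating $\A$, let $\NN_m$ be the weak closure of
the span of the nonempty words in $\{x_i:i\ge m\}$, and set
$$\T=\bigcap_m\NN_m,\qquad\AT=\bigcap_m(\NN_m+\C1).$$
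As in \cite{Liu1}, \emph{the tail algebra} means $\T$ if $1\in\NN_1$, and
$\AT$ otherwise.

\section{Quantum semigroups and their invariant distributions}

We recall two universal unital $C^*$-algebras from \cite{Liu1,Liu2}. Each is
generated by projections $\p$ and $u_{j,i}$ ($j\in[n]$, $i\in[k]$) subject to
$$\sum_{j=1}^nu_{j,i}\p=\p\qquad(i\in[k])$$
and to the following further relations.
\begin{itemize}
\item For $B_s(n)$: $k=n$, and two different entries in the same row, or in
the same column, have product $0$.
\item For $\Bi(n,k)$: $k\le n$, and $u_{j,i}u_{j',i'}=0$ whenever $i<i'$ and
$j\ge j'$.
\end{itemize}
In both cases the entries of each row are mutually orthogonal. Liu's boolean
permutation quantum semigroup is the corner $\B_s(n)=\p B_s(n)\p$. We shall
not need its comultiplication.

\begin{definition}
The sequence $(x_1,\dots,x_n)$ is \emph{$\B_s(n)$-invariant}, respectively
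\emph{$\Bi(n,k)$-invariant}, if
\begin{equation}\label{inv}
\sum_{\jj\in[n]^m}\phi(x_{j_1}\cdots x_{j_m})\,
\p u_{j_1,i_1}\cdots u_{j_m,i_m}\p=\phi(x_{i_1}\cdots x_{i_m})\,\p
\end{equation}
holds in the corresponding algebra for all $m\ge1$ and $\ii\in[k]^m$. In the
first case we also call the sequence \emph{boolean exchangeable}. An infinite
sequence is boolean exchangeable if all its initial segments are.
\end{definition}

For $\B_s(n)$ this is invariance under the linear coaction of \cite{Liu1}. In
a representation in which the entries of each column are mutually orthogonal,
\eqref{inv} applied to a word with pattern $w=(k_1,\dots,k_m)$ becomes
\begin{equation}\label{invruns}
\sum_{\jj\in[n]^m}\phi(x_{j_1}^{k_1}\cdots x_{j_m}^{k_m})\,
\p u_{j_1,i_1}\cdots u_{j_m,i_m}\p=\phi(x_\ii^w)\,\p.
\end{equation}

The next proposition is essentially known. For infinite sequences see
\cite[Sections 5 and 6]{Liu1}; the representation on $L^2(S_n)$ used below is
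Hayase's \cite{Hay}.

\begin{proposition}\label{pattern}
Let $2\le n\le\infty$. A sequence $(x_i)_{i\in[n]}$ is boolean exchangeable
if and only if $\phi(x_\ii^w)$ depends only on $w$. If $n$ is finite, such a
sequence is also $\Bi(n,k)$-invariant for all $k\le n$.
\end{proposition}

\begin{proof}
We may assume that $n$ is finite. Give $S_n$ the uniform probability measure,
and let $v_{j,i}\in L^2(S_n)$ be $\sqrt n$ times the indicator of
$\{\sigma:\sigma(i)=j\}$. These are unit vectors, orthogonal along rows and
columns, and
$$\langle v_{j,i},1\rangle=n^{-1/2},\qquad
\langle v_{j,i},v_{j',i'}\rangle=\frac1{n-1}\quad(i\ne i',\ j\ne j').$$
Since $\sum_jv_{j,i}$ is constant, we obtain a representation of $B_s(n)$ by
sending $u_{j,i}$ and $\p$ to the projections onto $\C v_{j,i}$ and $\C1$.
For a boolean exchangeable sequence, \eqref{invruns} now gives
$$\phi(x_\ii^w)=\frac1{n(n-1)^{m-1}}\sum_{\jj\text{ alternating}}
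\phi(x_\jj^w),$$
which does not depend on $\ii$.

Conversely, suppose that moments depend only on patterns, and fix $m$. For
$\jj\in[n]^m$ let $D(\jj)=\{l<m:j_l=j_{l+1}\}$. The moment
$\phi(x_{j_1}\cdots x_{j_m})$ is a function of $D(\jj)$. By inclusion and
exclusion there are scalars $c_S$, $S\subset[m-1]$, with
$$\phi(x_{j_1}\cdots x_{j_m})=\sum_{S\subset D(\jj)}c_S.$$
Given $S$, cut $[m]$ into consecutive intervals $I_1,\dots,I_r$, keeping $l$
and $l+1$ together exactly when $l\in S$. In either universal algebra,
$$\sum_{\jj:\,S\subset D(\jj)}\p u_{j_1,i_1}\cdots u_{j_m,i_m}\p
=\p a_1\cdots a_r\p,\qquad a_s=\sum_{j=1}^n\prod_{l\in I_s}u_{j,i_l}.$$
If $\ii$ is constant on $I_s$, then $a_s\p=\p$. Otherwise $a_s=0$ by
orthogonality in the rows. So the sum is $\p$ if $S\subset D(\ii)$, and $0$
if not. Multiplying by $c_S$ and summing over $S$ gives \eqref{inv}.
\end{proof}

In particular, boolean exchangeability implies exchangeability and passes to
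subfamilies.

\begin{corollary}\label{easy}
A conditionally boolean i.i.d.\ sequence is boolean exchangeable.
\end{corollary}

\begin{proof}
We have $\phi(x_\ii^w)=\phi(E[x_1^{k_1}]\cdots E[x_1^{k_m}])$.
\end{proof}

From $\Bi(3,2)$ we need only the following averaging property.

\begin{lemma}\label{average}
Let $(z_1,z_2,z_3)$ be $\Bi(3,2)$-invariant. Then $(z_1,z_2)$, $(z_1,z_3)$
and $(z_2,z_3)$ have the same distribution. The expectation of a word in
$z_1,z_2$ is unchanged when every run $z_2^k$ is replaced by
$\frac12(z_2^k+z_3^k)$. The expectation of a word in $z_2,z_3$ is unchanged
when every run $z_2^k$ is replaced by $\frac12(z_1^k+z_2^k)$.
\end{lemma}

\begin{proof}
In each representation below, the generators not mentioned are sent to $0$.
The characters $u_{j,1}=u_{l,2}=\p=1$, for $j<l$, give the first assertion.
Next let $p,q$ be the projections of $\C^2$ onto $\C(1,1)$ and $\C(1,0)$, so
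that $pqp=p(1-q)p=p/2$. Each of the assignments
\begin{align*}
&\p=u_{1,1}=p,\qquad u_{2,2}=q,\qquad u_{3,2}=1-q;\\
&\p=u_{3,2}=p,\qquad u_{1,1}=q,\qquad u_{2,1}=1-q
\end{align*}
defines a representation of $\Bi(3,2)$ with orthogonal entries in each
column. In the nonzero terms of \eqref{invruns}, every factor $q$ or $1-q$
stands between two factors $p$, and so contributes the scalar $1/2$. The
first assignment thus gives the second assertion. The second assignment gives
the third, because $(z_1,z_2)$ and $(z_2,z_3)$ have the same distribution.
\end{proof}

\section{Boolean exchangeability is determined by triples}

The idea is to compare vectors instead of moments. Consider the following
property of $(x_i)_{i\in[n]}$:
\begin{itemize}
\item[$(C_m)$] For each pattern $w$ of length $m$, the vector $x_\ii^w\xi$
depends on the alternating tuple $\ii$ only through $i_1$.
\end{itemize}
When it holds, we denote this vector by $\theta_{i_1}(w)$. Then $\theta_j(w)$
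can be written using only $x_j$ and one other variable of our choice. Property
$(C_1)$ is trivial. Given $(C_m)$, property $(C_{m+1})$ follows from
\begin{equation}\label{step}
x_i\theta_j(w)=x_i\theta_l(w)\qquad
(i,j,l\text{ distinct},\ w\text{ of length }m),
\end{equation}
on multiplying by powers of $x_i$. The identity \eqref{step} involves just
three variables.

\begin{proposition}\label{local1}
Let $3\le n\le\infty$, and suppose that $(x_1,x_j,x_l)$ is
$\B_s(3)$-invariant for all $1<j<l$ in $[n]$. Then $(C_m)$ holds for all $m$,
and $(x_i)_{i\in[n]}$ is boolean exchangeable.
\end{proposition}

\begin{proof}
Assume $(C_m)$, fix $w=(k_1,\dots,k_m)$, and write $\theta_j=\theta_j(w)$.
Suppose first that $1\in\{i,j,l\}$. Express $\theta_j$ by a word in
$x_j,x_i$, and $\theta_l$ by a word in $x_l,x_i$. The four numbers
$$\langle x_i\theta_r,x_i\theta_s\rangle,\qquad r,s\in\{j,l\},$$
are then expectations of words in $x_i,x_j,x_l$ with the same pattern
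$(k_m,\dots,k_1,2,k_1,\dots,k_m)$. By Proposition \ref{pattern} they are
equal, so $\|x_i\theta_j-x_i\theta_l\|^2=0$. If $1\notin\{i,j,l\}$, the case
just proved gives $x_i\theta_j=x_i\theta_1=x_i\theta_l$. This proves
\eqref{step}, and $(C_m)$ follows for all $m$ by induction.

Now $\phi(x_\ii^w)=\langle\theta_{i_1}(w),\xi\rangle$. Also
$\langle\theta_i(w),\xi\rangle=\langle\theta_1(w),\xi\rangle$, since both
sides are moments with pattern $w$ of a triple containing $x_1$ and $x_i$.
Proposition \ref{pattern} finishes the proof.
\end{proof}

Consequently every boolean exchangeable sequence of length at least two
satisfies all the $(C_m)$. For length two there is nothing to prove, as $i_1$
determines $\ii$.

\begin{proposition}\label{local2}
Suppose that the increasing triples of $(x_i)_{i\in\N}$ have a common
distribution which is $\Bi(3,2)$-invariant. Then $(x_i)_{i\in\N}$ is boolean
exchangeable.
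\end{proposition}

\begin{proof}
The increasing pairs have a common distribution as well. Assume $(C_m)$, fix
$w=(k_1,\dots,k_m)$, and write $\theta_j=\theta_j(w)$. We prove \eqref{step}
in two cases.

\emph{Case 1: $j$ and $l$ lie on the same side of $i$.} We may assume that
$j$ lies between $i$ and $l$. Let $a=x_j^{k_1}x_i^{k_2}x_j^{k_3}\cdots$ have
pattern $w$, and obtain $\tilde a$ from $a$ by replacing each run $x_j^k$ by
$\frac12(x_j^k+x_l^k)$. Then $\tilde a$ is an average of words with pattern
$w$, half of which begin with $x_j$ and half with $x_l$. By $(C_m)$,
$\tilde a\xi=\frac12(\theta_j+\theta_l)$. Lemma \ref{average} gives
$$\|x_i\theta_l\|^2=\|x_i\theta_j\|^2=\phi(a^*x_i^2a)
=\phi(\tilde a^*x_i^2\tilde a)
=\big\|\tfrac12(x_i\theta_j+x_i\theta_l)\big\|^2.$$
By the parallelogram law, $x_i\theta_j=x_i\theta_l$.

\emph{Case 2: $j<i<l$.} By Case 1, the vector $d_i=x_i(\theta_j-\theta_l)$
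depends only on $i\ge2$. By $(C_m)$, the numbers $\|d_i\|^2$ and
$\|x_id_i\|^2$ are expectations of fixed polynomials in the increasing triple
$(x_j,x_i,x_l)$. Hence $\delta=\|d_i\|$ and $c=\|x_id_i\|$ do not depend on
$i$. Similarly $\alpha=\|\theta_r\|^2$ and
$\beta=\operatorname{Re}\langle\theta_r,\theta_s\rangle$, for $r<s$, can be
computed from the pair $(x_r,x_s)$, and do not depend on $r,s$. Take $i=N+1$
and
$$\eta=\frac1N\Big(\sum_{r=1}^N\theta_r-\sum_{s=N+2}^{2N+1}\theta_s\Big).$$
Then $x_i\eta=d_i$. The coefficients in $\eta$ add up to zero, so
$\|\eta\|^2=2(\alpha-\beta)/N$. Therefore
$$\delta^2=\langle x_i\eta,d_i\rangle=\langle\eta,x_id_i\rangle
\le c\sqrt{2(\alpha-\beta)/N}.$$
Letting $N\to\infty$ gives $\delta=0$. Note that no uniform bound on
$\|x_i\|$ was needed.

Thus $(C_m)$ holds for all $m$. Finally, $\langle\theta_i(w),\xi\rangle$ is a
fixed moment of $(x_i,x_{i+1})$, so it is independent of $i$, and Proposition
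\ref{pattern} applies.
\end{proof}

\section{An operator model for boolean exchangeable sequences}

\begin{definition}
A \emph{datum} $(\LL,\xi,x,P)$ consists of a Hilbert space, a unit vector, a
bounded selfadjoint operator, and a projection with $P\xi=\xi$. Put
$$Q=1-P,\qquad T_z=P+zQ\quad(z\in\C),\qquad
\M=P\LL\oplus(Q\LL\otimes\ell^2).$$
For a unit vector $f\in\ell^2$, define an isometry $V_f:\LL\to\M$ and an
operator $x[f]$ on $\M$ by
$$V_f\zeta=P\zeta\oplus(Q\zeta\otimes f),\qquad x[f]=V_fxV_f^*.$$
We give $B(\M)$ the vector state of $\xi\in P\LL$, and we also write $P$ for
the projection of $\M$ onto $P\LL$.
\end{definition}

If $x=\left(\begin{smallmatrix}a&b^*\\b&d\end{smallmatrix}\right)$ on
$P\LL\oplus Q\LL$, then $x[f_i]$ is the matrix in Theorem \ref{main2}. With
orthonormal $f_i$ this is a form of the familiar boolean Fock space
construction; see \cite{Fi} and \cite[Appendix]{Sk}. We need to allow other
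angles. Call unit vectors $(f_i)_{i\in[n]}$ in $\ell^2$ a \emph{regular
family} if $\langle f_i,f_j\rangle=t_n$ for $i\ne j$. For finite $n$ they are
the vertices of a regular simplex centered at $0$. For $n=\infty$ we can take
$f_i=e_i$.

\begin{lemma}\label{model}
Let $(\LL,\xi,x,P)$ be a datum.
\begin{itemize}
\item[1)] If $(f_i)_{i\in[n]}$ is a regular family, $\ii$ is alternating, and
$g_1,\dots,g_m$ are locally bounded Borel functions vanishing at $0$, then
\begin{equation}\label{moments}
\langle g_1(x[f_{i_1}])\cdots g_m(x[f_{i_m}])\xi,\xi\rangle
=\langle g_1(x)T_{t_n}g_2(x)\cdots T_{t_n}g_m(x)\xi,\xi\rangle.
\end{equation}
In particular, $(x[f_i])_{i\in[n]}$ is boolean exchangeable.
\item[2)] The sequence $(x[e_i])_{i\in\N}$ is boolean i.i.d.\ for the normal,
state preserving conditional expectation $E[a]=PaP$ of $B(\M)$ onto
$B(P\LL)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $g(x[f])=V_fg(x)V_f^*$ when $g(0)=0$. Also $V_f^*\xi=\xi$ and
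$V_f^*V_{f'}=T_{\langle f',f\rangle}$. These give \eqref{moments}, and
Proposition \ref{pattern} gives the rest of 1).

For $b\in B(P\LL)$ we have $V_fbV_f^*=b$. Hence
$p(x[e_i])=V_{e_i}p(x)V_{e_i}^*$ for $p\in B(P\LL)\langle X\rangle_0$. Since
$V_{e_i}^*V_{e_j}=P$ for $i\ne j$, we get for alternating $\ii$
\begin{equation}\label{factor}
E\big[p_1(x[e_{i_1}])\cdots p_m(x[e_{i_m}])\big]
=Pp_1(x)P\cdots Pp_m(x)P,
\end{equation}
which proves 2).
\end{proof}

We now show that there are no other boolean exchangeable sequences.

\begin{lemma}\label{angle}
Let $2\le n\le\infty$, and let $(x_i)_{i\in[n]}$ be boolean exchangeable. Put
$\theta_i(\emptyset)=\xi$, and let $\LL_i\subset\HH$ be the closed span of
all the $\theta_i(w)$. Then $W_i\theta_1(w)=\theta_i(w)$ defines isometries
$W_i:\LL_1\to\HH$, whose ranges together span a dense subspace. There are
selfadjoint operators $x_0,T$ on $\LL_1$ with
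$$x_i=W_ix_0W_i^*,\qquad W_j^*W_i=T\quad(i\ne j),\qquad T\xi=\xi,\qquad
t_n\le T\le1.$$
\end{lemma}

\begin{proof}
The pattern of $(x_\jj^v)^*x_\ii^w$ is determined by $v$, $w$ and whether
$i_1=j_1$. So $\langle\theta_i(w),\theta_j(v)\rangle$ depends only on $v$,
$w$ and whether $i=j$. It follows that $W_i$ is a well defined isometry onto
$\LL_i$, and that $T=W_j^*W_i$ is the same for all $i\ne j$. Exchanging $i$
and $j$ shows that $T=T^*$. Clearly $\|T\|\le1$ and $T\xi=\xi$. Every vector
$x_\ii^w\xi$ lies in some $\LL_i$, which gives the density.

Next, $x_i\HH\subset\LL_i$, and hence $x_i=x_iW_iW_i^*$ by selfadjointness.
Let $x_0=x_1|_{\LL_1}$. We have $x_i\theta_i(w)=\theta_i(w')$, where
$w'=(k_1+1,k_2,\dots,k_m)$ and $\emptyset'=(1)$. Thus $x_iW_i=W_ix_0$, and
$x_i=W_ix_0W_i^*$. Finally, for each finite $r$ with $2\le r\le n$,
$$0\le(W_1+\dots+W_r)^*(W_1+\dots+W_r)=r\big(1+(r-1)T\big),$$
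so $T\ge t_n$.
\end{proof}

\begin{proposition}\label{dilation}
In the setting of Lemma \ref{angle}, let $n\le N\le\infty$ satisfy
$T\ge t_N$; for instance, let $N=n$. There is a datum $(\LL,\xi,x,P)$ with
$\|x\|=\|x_1\|$ such that, for every regular family $(f_i)_{i\in[N]}$, some
isometry $U:\HH\to\M$ satisfies
$$U\xi=\xi,\qquad Ux_iU^*=x[f_i]\quad(i\in[n]).$$
\end{proposition}

\begin{proof}
Write $t=t_N$ and $S=(T-t)/(1-t)$, so that $0\le S\le1$ and $S\xi=\xi$. On
$\LL=\LL_1\oplus\LL_1$ take the standard dilation of $S$ to a projection,
$$P=\begin{pmatrix}S&\sqrt{S(1-S)}\\\sqrt{S(1-S)}&1-S\end{pmatrix}.$$
Let $J:\LL_1\to\LL$ be the inclusion of the first summand. Identify $\xi$
with $J\xi$, and put $x=Jx_0J^*$. Then $P\xi=\xi$,
$\|x\|=\|x_0\|=\|x_1\|$, and $J^*T_tJ=t+(1-t)S=T$.

The isometries $W_i'=V_{f_i}J$ therefore satisfy $(W_j')^*W_i'=W_j^*W_i$ for
all $i,j\in[n]$. So there is a unique isometry $U:\HH\to\M$ with $UW_i=W_i'$
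for all $i\in[n]$. It fixes $\xi$, and $Ux_iU^*=W_i'x_0(W_i')^*=x[f_i]$.
\end{proof}

\section{Properties of the tail algebra}

The following statement is due to Liu \cite[Section 7]{Liu1}. The model gives
a short proof, which we include. The expectation turns out to be a
compression, as it is in the boolean Fock space example of \cite{Liu1}; see
also \cite{Fi,Hay}.

\begin{proposition}\label{tail}
Let $(x_i)_{i\in\N}$ be boolean exchangeable and generate $\A$, and let
$\phi$ be non-degenerate. Then the sequence is boolean i.i.d.\ for a normal
$\phi$-preserving conditional expectation onto its tail algebra.
\end{proposition}

\begin{proof}
Apply Proposition \ref{dilation} with $f_i=e_i$. The map $a\mapsto UaU^*$ is
a normal, injective, state preserving $*$-homomorphism. We use it to regard
$\NN_1$ as an algebra on $\M$, with $x_i=x[e_i]$. Let $E[a]=PaP$.

As $i\to\infty$, $V_{e_i}^*\zeta\to P\zeta$ for every $\zeta\in\M$. Hence
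$x_i^k\to Px^kP$ weakly, and $Px^kP\in\T$ for $k\ge1$. By \eqref{factor}, $E$
maps every nonempty word into $\T$, so $E[\NN_1]\subset\T$.

Let $R_m$ be the projection onto
$P\LL\oplus(Q\LL\otimes\overline{\operatorname{span}}\{e_i:i\ge m\})$. Each
$a\in\NN_m$ satisfies $a=R_maR_m$, and $R_m$ decreases to $P$. Thus $E$ fixes
$\T$ pointwise. So $E$ restricts to a normal $\phi$-preserving conditional
expectation of $\NN_1$ onto $\T$, for which the sequence is boolean i.i.d.\
by Lemma \ref{model}. This settles the case $\A=\NN_1$.

Otherwise, return to $\HH$. The sum $\A=\NN_1+\C1$ is direct, whence
$\AT=\T+\C1$. As in \cite{Liu1}, put $\bar E[a+\lambda1]=E[a]+\lambda1$ for
$a\in\NN_1$. This is a $\phi$-preserving bimodule projection onto $\AT$. Let
$e$ be the unit of $\NN_1$, a central projection of $\A$, and let
$\chi(a+\lambda1)=\lambda$, a normal character. Then
$$\bar E[c]=E[ce]+\chi(c)(1-E[e])\qquad(c\in\A),$$
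so $\bar E$ is positive and normal. Expanding the coefficients turns any
element of $\AT\langle X\rangle_0$ into an element of
$\T\langle X\rangle_0$. Hence the sequence is boolean i.i.d.\ for $\bar E$.
\end{proof}

\section{Main theorems and examples}

\subsection{Infinite sequences}

\begin{proof}[Proof of Theorem \ref{main1}]
Propositions \ref{local1} and \ref{local2} show that a) and b) each imply c).
If c) holds, moments depend only on patterns. Then all triples have the same
distribution, and Proposition \ref{pattern} applied to them gives a) and b).
Proposition \ref{tail} and Corollary \ref{easy} give the equivalence of c)
and d).
\end{proof}

\subsection{Finite sequences}

\begin{proof}[Proof of Theorem \ref{main2}]
Conditions a) and b) are equivalent by Propositions \ref{local1} and
\ref{pattern}. Proposition \ref{dilation} gives b)$\Rightarrow$c), with
$\K_0=P\LL$ and $\K_1=Q\LL$. Lemma \ref{model} gives c)$\Rightarrow$b).
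\end{proof}

The same proof shows that b) and c) are equivalent for $n=2$. How far a
sequence can be continued is decided by its first two terms.

\begin{corollary}\label{extend}
Let $2\le n<N\le\infty$. A boolean exchangeable sequence $(x_1,\dots,x_n)$
has the distribution of an initial segment of a boolean exchangeable sequence
of length $N$ if and only if
$$\phi\big(p(x_1,x_2)^*p(x_2,x_1)\big)\ge
t_N\,\phi\big(p(x_1,x_2)^*p(x_1,x_2)\big)$$
for all $p\in\C1+X_1\C\langle X_1,X_2\rangle$.
\end{corollary}

\begin{proof}
The vectors $\zeta=p(x_1,x_2)\xi$ are dense in $\LL_1$, and
$p(x_2,x_1)\xi=W_2\zeta$. So the condition says exactly that $T\ge t_N$. It
is sufficient by Proposition \ref{dilation} and Lemma \ref{model}. It depends
only on the distribution of $(x_1,x_2)$, so Lemma \ref{angle}, applied to the
longer sequence, shows that it is necessary.
\end{proof}

\subsection{Examples}

\begin{example}[The simplex sequence]\label{simplex}
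Take $\LL=\C^2$, $\xi=(1,0)$,
$x=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and let $P$ be
the projection onto $\C\xi$. For finite $n\ge2$ and a regular family
$f_1,\dots,f_n$, put $s_i=x[f_i]$. On $\M=\C\xi\oplus\ell^2$ we have
$s_i\xi=f_i$ and $s_if=\langle f,f_i\rangle\xi$ for $f\in\ell^2$. This
sequence is boolean exchangeable, and
$$\|s_i\|=1,\qquad s_i^2\xi=\xi,\qquad s_is_j\xi=t_n\xi\quad(i\ne j).$$
Taking $p=X_1$ in Corollary \ref{extend} shows that it cannot be continued by
even one term.
\end{example}

\begin{example}[Pairs do not suffice]\label{pairs}
Let $\omega,\zeta_1,\zeta_2$ be an orthonormal basis of $\C^3$. Let $x$
exchange $\omega$ and $\zeta_1$ and fix $\zeta_2$. Let
$D=\operatorname{diag}(1,1,-1)$, which commutes with $x$. Define
$T\omega=\omega$ and $T\zeta_1=T\zeta_2=(\zeta_1+\zeta_2)/6$. Let
$G=(G_{ij})_{i,j\in\N}$ be the block matrix with $G_{ii}=1$ and $G_{ij}=T$
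for $i\ne j$. Let $G'$ agree with $G$ except that $G'_{12}=TD$ and
$G'_{21}=DT$.

All finite sections of $G$ and $G'$ are positive. Indeed, on $\C\omega$ all
entries equal $1$. On $\omega^\perp$ we have $0\le T\le1/3$, so there
$G\ge2/3$ and $\|G-G'\|\le2/3$. Hence there are isometries $W_i$ and $W_i'$
from $\C^3$ into Hilbert spaces with $W_i^*W_j=G_{ij}$ and
$(W_i')^*W_j'=G'_{ij}$. The vectors $W_i\omega$ and $W_i'\omega$ do not
depend on $i$; let $\psi$ and $\psi'$ be their vector states. Put
$$y_i=W_ixW_i^*,\qquad y_i'=W_i'x(W_i')^*.$$

We have $\psi(y_\ii^w)=\langle x^{k_1}T\cdots Tx^{k_m}\omega,\omega\rangle$,
so $(y_i)$ is boolean exchangeable. The same formula gives the moments of
every pair $(y_i',y_j')$. For the pair $\{1,2\}$, one sees this by replacing
$W_2'$ with $W_2'D$, which changes neither $y_2'$ nor $W_2'\omega$. However,
$$\psi'(y_1'y_2'y_1')=\langle xT\zeta_1,T\zeta_1\rangle=\frac1{36},\qquad
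\psi'(y_1'y_2'y_3')=\langle DxT\zeta_1,T\zeta_1\rangle=-\frac1{36}.$$
So $(y_i')$ is not boolean exchangeable. No condition on the distributions of
pairs can therefore be equivalent to those of Theorem \ref{main1}.
\end{example}

\subsection{Faithful states}
For a faithful state, an infinite boolean exchangeable sequence is constant
\cite[Section 7]{Liu1}. At finite length exactly one further possibility
appears.

\begin{proposition}
Let $3\le n<\infty$, and let $\phi$ be faithful. Then $(x_1,\dots,x_n)$ is
boolean exchangeable if and only if the $x_i$ commute and their joint law on
$\mathbb R^n$ is exchangeable and concentrated on the union of the diagonal
and the coordinate axes.
\end{proposition}

\begin{proof}
Suppose the sequence is boolean exchangeable, and let $i,j,l$ be distinct.
Since $\xi$ is separating, $(C_2)$ gives $x_ix_j=x_ix_l$. These identities
and their adjoints give $x_ix_j=x_ix_l=x_jx_l=x_jx_i$. Every point $\lambda$
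of the joint spectrum then satisfies $\lambda_i(\lambda_j-\lambda_l)=0$. If
one coordinate is nonzero, all the others are equal. If two are nonzero, all
coordinates are equal, because $n\ge3$.

Conversely, a word with at least two runs vanishes on the axes, and its value
on the diagonal depends only on its degree. The expectation of a word with
one run depends only on its degree, by exchangeability. Apply Proposition
\ref{pattern}.
\end{proof}

\section{Three kinds of approximation for finite sequences}

This section proves Theorem \ref{main3}. Write $t=t_n$, and let
$(\LL,\xi,x,P)$ be the datum of $(x_1,\dots,x_n)$ given by Proposition
\ref{dilation} with $N=n$. The extremal sequence $(s_i)$ is that of Example
\ref{simplex}, restricted to its GNS space.

The lower bounds use one elementary fact. If $(y_i)_{i\in\N}$ is exchangeable
for a state $\psi$ and $g$ is real and continuous, then
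\begin{equation}\label{poscorr}
\psi\big(g(y_1)g(y_2)\big)\ge0.
\end{equation}
Indeed, this number is the limit of
$N^{-2}\psi\big((g(y_1)+\dots+g(y_N))^2\big)$.

\subsection{Mixed moments}
We use a classical form of the Schwarz lemma.

\begin{lemma}\label{schwarz}
If $F$ is a polynomial with $|F|\le1$ on the unit circle and $-1\le t\le1$,
then $|F(t)-(1-t^2)F(0)|\le|t|$.
\end{lemma}

\begin{proof}
This is clear for $|t|=1$. Otherwise let $\nu$ be the Poisson measure of $t$,
the probability measure on the circle with $\int z^j\,d\nu=t^{|j|}$ for
$j\in\mathbb Z$. Checking on monomials, we find
$F(t)-(1-t^2)F(0)=t\int\bar zF(z)\,d\nu(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}, 1), and of its optimality]
On $\M\oplus\C$ put $y_i=x[e_i]\oplus0$, and let $\psi$ be the vector state
of $\xi'=\sqrt{1-t^2}\,\xi\oplus t$. This is the sequence associated with the
datum $(\LL\oplus\C,\xi',x\oplus0,P\oplus1)$ and the vectors $e_i$. By Lemma
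\ref{model} it is conditionally boolean i.i.d.

After multiplying together neighboring functions of the same variable, we may
assume that $\ii$ is alternating. Consider the polynomial
$$F(z)=\langle g_1(x)T_zg_2(x)\cdots T_zg_m(x)\xi,\xi\rangle.$$
For $|z|=1$ the operator $T_z$ is unitary, so $|F(z)|\le1$, whatever $m$ is.
By Proposition \ref{dilation} and \eqref{moments},
\begin{align*}
\phi\big(g_1(x_{i_1})\cdots g_m(x_{i_m})\big)&=F(t),\\
\psi\big(g_1(y_{i_1})\cdots g_m(y_{i_m})\big)&=(1-t^2)F(0).
\end{align*}
Lemma \ref{schwarz} bounds the difference by $|t|=1/(n-1)$.

For optimality take $g(\lambda)=\max\{-1,\min\{\lambda,1\}\}$. Then
$\phi(g(s_1)g(s_2))=\phi(s_1s_2)=-1/(n-1)$, whereas every infinite
conditionally boolean i.i.d.\ sequence satisfies \eqref{poscorr}.
\end{proof}

\subsection{Operator norm}
We need Parrott's theorem \cite{Pa}: if $Z$ is a bounded operator and $R$ is
a projection on the same Hilbert space, there is an operator $Y=RYR$ with
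$$\|Z-Y\|=\max\{\|(1-R)Z\|,\|Z(1-R)\|\}.$$
If $Z$ is selfadjoint, we may replace $Y$ by its real part, and then
$\|Z-Y\|\le\|(1-R)Z\|$.

\begin{proof}[Proof of Theorem \ref{main3}, 2), and of its optimality]
Put
$$A=\sqrt{1-t}=\sqrt{\frac n{n-1}},\qquad
B=\sqrt{1+(k-1)t}=\sqrt{\frac{n-k}{n-1}}.$$
Then $\varepsilon:=\varepsilon(n,k)=\sqrt{k-1}\,(A-B)/k$. Define
$$f_i=Ae_i-\frac{A-B}k(e_1+\dots+e_k),\qquad 1\le i\le k.$$
These are the columns of $A(1-\Pi)+B\Pi$, where $\Pi$ is the $k\times k$
matrix with all entries $1/k$. Their Gram matrix is
$A^2(1-\Pi)+B^2\Pi=(1-t)+kt\Pi$, which is that of $k$ members of a regular
family of length $n$. Moving such a family by a unitary of $\ell^2$, we
complete $f_1,\dots,f_k$ to a regular family $f_1,\dots,f_n$. Let $U$ be the
corresponding isometry of Proposition \ref{dilation}.

Let $R=V_{e_1}V_{e_1}^*$. For $\zeta\in\LL$,
$$(1-R)V_{f_1}\zeta=Q\zeta\otimes\big(f_1-\langle f_1,e_1\rangle e_1\big),
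\qquad\|f_1-\langle f_1,e_1\rangle e_1\|=\varepsilon.$$
Hence $\|(1-R)x[f_1]\|\le\varepsilon\|x\|$. Parrott's theorem gives a
selfadjoint $Y=RYR$ with $\|x[f_1]-Y\|\le\varepsilon\|x\|$. Put
$y=V_{e_1}^*YV_{e_1}$ and $y_i=y[e_i]$ for $i\in\N$. Then $y_1=Y$, and
$(y_i)$ is conditionally boolean i.i.d.\ by Lemma \ref{model}.

For $i\le k$, the transposition of $e_1$ and $e_i$ sends $f_1$ to $f_i$. The
unitary it induces on $\M$ conjugates $x[f_1]-y_1$ to $x[f_i]-y_i$. Since
$x[f_i]=Ux_iU^*$ and $\|x\|=\|x_1\|$, this proves 2).

For optimality, let $U$ be any isometry on the GNS space of $(s_i)$, and let
$(y_i)_{i\in\N}$ be exchangeable for the vector state of $U\xi$. For $i\le k$
put $a_i=Us_i\xi$ and $b_i=y_iU\xi$, so that
$\|a_i-b_i\|\le\|Us_iU^*-y_i\|$. For a $k$-tuple $v$ of vectors with mean
$\bar v$, consider the seminorms
$$\mu(v)=\|\bar v\|,\qquad
\sigma(v)=\Big(\frac1k\sum_i\|v_i-\bar v\|^2\Big)^{1/2}.$$
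They satisfy $\mu(v)^2+\sigma(v)^2=\frac1k\sum_i\|v_i\|^2$. If
$\|v_i\|^2=\alpha$ and $\langle v_i,v_j\rangle=\beta$ for all $i\ne j$, then
$$k\mu(v)^2=\alpha+(k-1)\beta,\qquad k\sigma(v)^2=(k-1)(\alpha-\beta).$$
For the tuple $a$ we have $\alpha=1$ and $\beta=t$, so
$\sigma(a)-\sqrt{k-1}\,\mu(a)=\sqrt k\,\varepsilon$. For $b$ we have
$\beta\ge0$ by \eqref{poscorr}, so $\sigma(b)-\sqrt{k-1}\,\mu(b)\le0$.
Subtracting, and using the triangle and Cauchy--Schwarz inequalities, we get
$$\sqrt k\,\varepsilon\le\sigma(a-b)+\sqrt{k-1}\,\mu(a-b)
\le\sqrt k\,\max_{i\le k}\|a_i-b_i\|.$$
Thus $\max_{i\le k}\|Us_iU^*-y_i\|\ge\varepsilon=\varepsilon\|s_1\|$.
\end{proof}

\subsection{Total variation}
It remains to see that the estimate for single words does not extend to all
bounded functions of the variables.

\begin{proof}[End of the proof of Theorem \ref{main3}, 3)]
Let
$$h=(X_1^2-1)^2+(X_2^2-1)^2+(X_1X_2-t)^*(X_1X_2-t).$$
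By Example \ref{simplex}, $h(s_1,s_2)\xi=0$. So the law of $h(s_1,s_2)$ is
the point mass at $0$.

Let $(y_i)_{i\in\N}$ be conditionally boolean i.i.d. The law of $h(y_1,y_2)$
is determined by the joint distribution. By Corollary \ref{easy} and
Proposition \ref{dilation}, we may therefore assume that $y_i=y[e_i]$ for
some datum $(\LL',\xi',y,P')$. Suppose $h(y_1,y_2)\zeta=0$. Then
$$y_1^2\zeta=y_2^2\zeta=\zeta,\qquad y_1y_2\zeta=t\zeta.$$
The first two equations put $\zeta$ in the ranges of both $V_{e_1}$ and
$V_{e_2}$, whose intersection is $P'\LL'$. Hence
$$t\|\zeta\|^2=\langle y_1y_2\zeta,\zeta\rangle
=\langle yP'y\zeta,\zeta\rangle\ge0.$$
As $t<0$, we get $\zeta=0$. So $h(y_1,y_2)$ is injective, and its law gives
no mass to $\{0\}$.
\end{proof}

\end{document}
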